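# An elementary proof of the Fefferman–Engliš expansion of weighted Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Engliš's theorem on the full boundary singularity of the Bergman kernel of a strictly pseudoconvex domain with weight $\rho^\alpha e^g$, $\alpha>-1$. The proof uses Stokes' theorem, one $(n+1)\times(n+1)$ linear system, and the solvability of the unweighted $\bar\partial$-equation smoothly up to the boundary. It uses no microlocal analysis. Fefferman's expansion is not assumed, and comes out as the case of the weight $1$.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a smoothly bounded strictly pseudoconvex domain. Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$, with $\rho=0$ and $d\rho\ne0$ on $\partial\Omega$. Write $\rho_j=\partial\rho/\partial y_j$, $\rho_{\bar l}=\partial\rho/\partial\bar y_l$, and
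$$J[\rho]=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar l}\\ \rho_j&\rho_{j\bar l}\end{pmatrix}.$$

Put $X=\overline\Omega\times\overline\Omega$. Call $u\in C^\infty(X)$ *flat* if it vanishes to infinite order on the diagonal $x=y$. Define the algebras
$$\mathcal A=\{u\in C^\infty(X):\bar\partial_xu\text{ is flat}\},\qquad \mathcal S=\{u\in\mathcal A:\partial_yu\text{ is flat}\}.$$
The elements of $\mathcal S$ are the *almost-sesquianalytic* functions. The algebra $\mathcal A$ is closed under differentiation and contains every smooth function of $y$ alone.

As in [E1, §1], fix a Hermitian-symmetric $\psi\in\mathcal S$, written $\rho(x,y)$ there, such that $\psi(x,x)=\rho(x)$ and
$$2\operatorname{Re}\psi(x,y)\ge\rho(x)+\rho(y)+\delta|x-y|^2\quad\text{on }X,\qquad\delta>0.\tag{1}$$
Remark 1 explains why this normalization loses nothing.

**Theorem 1** (Engliš [E1, Theorem A]). *Let $w=\rho^\alpha e^g$, with $\alpha>-1$ and $g\in C^\infty(\overline\Omega)$ real. Let $K$ be the reproducing kernel of the space $H$ of holomorphic functions in $L^2(\Omega,w)$. Put $p=n+1+\alpha$. There are $a,b\in\mathcal S$ such that, on $\Omega\times\Omega$,*
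$$K=\begin{cases}a\,\psi^{-p}+b\log\psi,&\alpha\in\mathbb Z,\\ a\,\psi^{-p}+b,&\alpha\notin\mathbb Z.\end{cases}$$
*For $x\in\partial\Omega$,*
$$a(x,x)=\kappa\,J[\rho](x)\,e^{-g(x)},\qquad\kappa=\frac{\Gamma(n+\alpha+1)}{\pi^n\,\Gamma(\alpha+1)}.$$

### Earlier work

For $w=1$ the theorem is due to Fefferman [F] and Boutet de Monvel–Sjöstrand [BS]. For positive integers $\alpha$, under a plurisubharmonicity assumption on $-\log w$, it reduces to that case by the Forelli–Rudin construction (Ligocka [L]).

Engliš's proof is the only published proof of the general case that I know. It starts from the Fourier integral description of the kernel in [BS]. It then uses Boutet de Monvel's calculus of boundary problems and the Boutet de Monvel–Guillemin calculus of generalized Toeplitz operators [BG]. The later extensions [E2] build on the same machinery. An unpublished proof by Komatsu, using Fefferman's method, is reported in [E1].

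Elementary integral formulas have been used to obtain the principal parts and regularity of such projections [KS, L, AB]. Berman, Berndtsson and Sjöstrand [BBS] gave an elementary proof of a different expansion, for high powers of a positive line bundle on a compact manifold, where there is no boundary.

### What is new

We prove Theorem 1 in full, without Fourier integral, pseudodifferential or Toeplitz operators, and without any prior information about Bergman or Szegő kernels. There are three steps.

1. Write down an exact Cauchy–Fantappiè reproducing kernel. Its numerator is the determinant of an $(n+1)\times(n+1)$ matrix $M$.
2. Make the numerator almost-sesquianalytic, one power of $\psi$ at a time, by integration by parts. The key observation is that inverting the same matrix $M$ gives the required vector field, and makes it tangent to $\partial\Omega$. Tangency is why fractional $\alpha$ costs nothing.
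3. Compare the result with $K$ by a one-line Hilbert space identity.

Section 7 is not needed for Theorem 1. It shows that the method also gives Theorem B of [E1] for the Sobolev norms defined by derivatives. The statements in [E1] about a spectrally defined norm (the rest of Theorem B, and Theorem C) are not treated here.

The plan of correcting a reproducing formula by exact terms, and the deformation in Lemma 1, are adapted from [BBS]. Lemma 1 is a formula of Berndtsson–Andersson type [BA]. Lemma 3 uses a classical tangential integration by parts (compare [AS]). Step 3 is in the spirit of Kerzman–Stein [KS]. All of these are proved below.

Apart from calculus, including Borel's lemma and smooth extension across a boundary, we use one theorem.

**Kohn's theorem** ([K]; [CS, Chapter 5]). *On the space of $\bar\partial$-closed $(0,1)$-forms with coefficients in $C^\infty(\overline\Omega)$ there is a continuous linear operator $S$ into $C^\infty(\overline\Omega)$ with $\bar\partial S\beta=\beta$.*

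For $n=1$, take the Cauchy transform of a smooth extension. This theorem involves no weight and no asymptotics. We use it only to remove a smooth error.

## 2. Preliminaries

Here $C^r(X)$ denotes the functions on $\Omega\times\Omega$ whose derivatives of order at most $r$ extend continuously to $X$. By (1), $\psi$ vanishes only on the *boundary diagonal* $x=y\in\partial\Omega$.

**(P1) Flat errors.** Every derivative of a flat function $u$ is $O(|x-y|^N)$ for all $N$, and $|\psi|\ge\frac\delta2|x-y|^2$. Hence $u/|x-y|^2$, $u\psi^s$ and $u\psi^s\log\psi$ are smooth on $X$ and flat, for every real $s$.

**(P2) Extension.** Every $h\in C^\infty(\overline\Omega)$ is the diagonal restriction of an element of $\mathcal S$: apply Borel's lemma to $\sum_\nu\partial^\nu h(y)(x-y)^\nu/\nu!$. The extension $u$ is unique up to a flat function, because $\partial_x^\nu\bar\partial_y^\lambda u=\partial^\nu\bar\partial^\lambda h$ on the diagonal and all other derivatives vanish there.

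**(P3) Division.** *If $u\in\mathcal A$ vanishes on the diagonal, then $u=\sum_j(x_j-y_j)u_j$ with $u_j\in\mathcal A$.*

To see this, extend $u$ smoothly to $\mathbb C^{2n}$ and put
$$u_j=\int_0^1(\partial_{x_j}u)\big(y+t(x-y),y\big)\,dt\in\mathcal A.$$
By the fundamental theorem of calculus, the error $E=u-\sum(x_j-y_j)u_j$ is given by the analogous integrals of $\bar\partial_xu$, so it is flat. Absorb it by adding the flat function $E\,\overline{(x_j-y_j)}/|x-y|^2$ to $u_j$.

**(P4) The singular functions.** On $\operatorname{Re}t>0$ let $\phi_0(t)=\kappa t^{-p}$, and choose successive primitives, $\phi_{k+1}'=\phi_k$, of the form
$$\phi_k(t)=\begin{cases}t^{k-p}(\gamma_k\log t+\gamma_k'),&k-p\in\{0,1,2,\dots\},\\ \gamma_kt^{k-p},&\text{otherwise.}\end{cases}$$
Put $\Phi_k=\phi_k\circ\psi$. Then $\Phi_k\in C^r(X)$ when $k>r+p$. The $(k+1)$-st derivative of $t\phi_k-(k+1-p)\phi_{k+1}$ is $t\phi_0'+p\phi_0=0$, so this function is a polynomial. Hence
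$$\psi\,\Phi_k-(k+1-p)\,\Phi_{k+1}\in C^\infty(X).\tag2$$

**(P5) Boundary terms.** The measure $d\mu=\rho^\alpha dV$ is finite, so $H\subset L^1(\mu)$. By the coarea formula, for each $f\in H$ there is a sequence $\varepsilon\to0$ along which
$$\varepsilon^{\alpha+1}\int_{\{\rho=\varepsilon\}}|f|\,dS\longrightarrow0.\tag3$$

## 3. An exact reproducing formula

By (P3),
$$\psi(x,y)=\rho(y)+\sum_jq_j(x,y)(x_j-y_j),\qquad q_j\in\mathcal A.\tag4$$
Define, with rows indexed by $j$ and columns by $l$,
$$M(x,y)=\begin{pmatrix}\rho(y)&\rho_{\bar l}(y)\\ q_j&\partial q_j/\partial\bar y_l\end{pmatrix},\qquad J=(-1)^n\det M\in\mathcal A.$$

Differentiating (4) in $x_j$ gives $q_j(y,y)=\rho_j(y)$. Since $\bar\partial_xq_j$ is flat, also $\partial q_j/\partial\bar y_l=\rho_{j\bar l}$ on the diagonal. Thus $J(y,y)=J[\rho](y)$.

Expanding (1) to second order at the diagonal shows that $A=(-\rho_{j\bar l})\ge\delta I$ on $\overline\Omega$. With $\xi=(\rho_j)$, we get
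$$J(y,y)=\det A\cdot(\rho+\xi^*A^{-1}\xi)>0\qquad(y\in\overline\Omega).$$
So $M$ is invertible near the diagonal.

**Lemma 1.** *For $f\in H$ and $x\in\Omega$,*
$$f(x)=\int_\Omega f(y)\,J(x,y)\,\Phi_0(x,y)\,d\mu(y).$$

*Proof.* Fix $x$. For $t\ge0$ replace $q_j$ by $q_j^t=q_j+t\,\overline{(x_j-y_j)}$. This changes $\psi$ into $\psi_t=\psi+t|x-y|^2$ and $J$ into a function $J_t$. By (1), $\operatorname{Re}\psi_t\ge\frac12\rho(x)+t|x-y|^2$. Put
$$I(t)=\int_\Omega f\,J_t\,\psi_t^{-p}\,d\mu.$$

*The function $I$ is constant.* On the part of $\Omega\times\mathbb C^n$ where $\operatorname{Re}(1+\theta\cdot(x-y))>0$, consider
$$\omega=f(y)\,\big(1+\theta\cdot(x-y)\big)^{-p}\,d\theta_1\wedge\dots\wedge d\theta_n\wedge dy_1\wedge\dots\wedge dy_n.$$
This is a holomorphic form of top degree in $(y,\theta)$, so it is closed. Pull it back to $[0,t_0]\times\{\rho\ge\varepsilon\}$ by $\theta=q^t/\rho(y)$. Then
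$$1+\theta\cdot(x-y)=\psi_t/\rho,\qquad\det(\partial\theta_j/\partial\bar y_l)=(-1)^nJ_t/\rho^{n+1}.$$
So on a slice $t=\text{const}$, the pullback is a fixed nonzero multiple of the integrand of $I(t)$. On the side $\rho=\varepsilon$ we have $d\theta_j=dq_j^t/\varepsilon$, so there the pullback is $O(\varepsilon^{p-n}|f|)=O(\varepsilon^{\alpha+1}|f|)$. Stokes' theorem and (3) give $I(0)=I(t_0)$.

*The limit as $t\to\infty$.* The function $J_t$ is a polynomial in $t$ of degree at most $n$, with coefficients smooth on $\overline\Omega$. The coefficient of $t^n$ equals $\rho(x)$ at $y=x$. The complement of a small ball about $x$ therefore contributes $O(t^{n-p})\to0$. In the ball, substitute $y=x+\zeta/\sqrt t$. Since $p>n$, dominated convergence gives
$$I(t)\longrightarrow f(x)\,\rho(x)^{\alpha+1}\int_{\mathbb C^n}\frac{dV(\zeta)}{(\rho(x)+|\zeta|^2)^p}=\frac{f(x)}\kappa.\qquad\square$$

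## 4. Correcting the numerator

For kernels $F_1,F_2$ smooth on $\Omega\times\overline\Omega$, write $F_1\equiv F_2$ if there is $R\in C^\infty(X)$ such that
$$\int_\Omega f(y)\,(F_1-F_2-R)(x,y)\,d\mu(y)=0\qquad\text{for all }f\in H,\ x\in\Omega.$$

**Lemma 2.** *If $c\in\mathcal A$ vanishes on the diagonal and $k\ge0$, then $c\,\Phi_k\equiv c'\,\Phi_{k+1}$ for some $c'\in\mathcal A$.*

*Proof.* Write $c=\sum(x_j-y_j)u_j$ by (P3). Take $\chi\in C^\infty(X)$ equal to $1$ near the diagonal and supported where $M$ is invertible. Define $v_0,\dots,v_n\in\mathcal A$ and a vector field $W$ by
$$(v_0,v_1,\dots,v_n)^{\mathsf T}=\chi\,M^{-1}(0,u_1,\dots,u_n)^{\mathsf T},\qquad W=\sum_{l=1}^nv_l\frac\partial{\partial\bar y_l}.$$
The rows of this system say that $(W+v_0)\rho=0$ and $(W+v_0)q_j=\chi u_j$. Since $W(x_j-y_j)=0$, formula (4) gives
$$W\rho=-v_0\,\rho,\qquad W\psi=\chi c-v_0\,\psi.\tag5$$

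Fix $x\in\Omega$ and $f\in H$. Apply the divergence theorem to the field $f\,\Phi_{k+1}\rho^\alpha W$ on $\{\rho>\varepsilon\}$. By the first equation in (5), the boundary integrand is $O(\varepsilon^{\alpha+1}|f|)$, so the boundary term tends to $0$ along the sequence in (3). Since $Wf=0$, we obtain
$$0\equiv\rho^{-\alpha}\operatorname{div}(\Phi_{k+1}\rho^\alpha W)=(\chi c-v_0\psi)\,\Phi_k+(\operatorname{div}W-\alpha v_0)\,\Phi_{k+1},$$
where $\operatorname{div}W=\sum_l\partial v_l/\partial\bar y_l$. The function $(1-\chi)c\,\Phi_k$ is smooth on $X$. By (2), the lemma holds with
$$c'=(k-n)\,v_0-\operatorname{div}W.\qquad\square$$

Now iterate, starting from $c_0=J$. Given $c_k\in\mathcal A$, use (P2) to choose $a_k\in\mathcal S$ with
$$a_k(x,x)=e^{-g(x)}c_k(x,x).$$
Then $c_k-e^{g(y)}a_k$ lies in $\mathcal A$ and vanishes on the diagonal. Lemma 2 gives $c_{k+1}\in\mathcal A$ with
$$c_k\Phi_k\equiv e^{g(y)}a_k\Phi_k+c_{k+1}\Phi_{k+1}.$$
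Put
$$L_N=\sum_{k<N}a_k\Phi_k.$$
Then $J\Phi_0\equiv e^{g(y)}L_N+c_N\Phi_N$. By Lemma 1 and (P4), whenever $N>\ell+p$ there is $R_N\in C^\ell(X)$ such that
$$f(x)=\int_\Omega f(y)\,(L_N+R_N)(x,y)\,w(y)\,dV(y)\qquad(f\in H,\ x\in\Omega).\tag6$$

## 5. Comparison with the Bergman kernel

**Lemma 3.** *Let $r,k\ge0$ and $\ell>2r+p$ be integers, and let $h\in C^\ell(\overline\Omega{}^3)$. Then*
$$(x,y)\longmapsto\int_\Omega h(x,y,z)\,\Phi_k(y,z)\,d\mu(z)$$
*belongs to $C^r(X)$.*

*Proof.* The field $T=\sum_j\big(\rho_j(z)\,\partial_{\bar z_j}-\rho_{\bar j}(z)\,\partial_{z_j}\big)$ is divergence free and satisfies $T\rho=0$. Hence $\int TU\,d\mu=0$ for all $U\in C^1(\overline\Omega)$.

On the boundary diagonal, $T\psi(y,z)=\sum|\rho_j|^2\neq0$. Choose $\eta\in C^\infty(X)$ with $\eta\,T\psi=1$ near that set. Then $E_k=\Phi_k-\eta\,T\Phi_{k+1}$ is smooth on $X$, and for $y\in\Omega$,
$$\int h\,\Phi_k\,d\mu=\int h\,E_k\,d\mu-\int T(\eta h)\,\Phi_{k+1}\,d\mu.$$
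Apply this identity $\ell-r$ times. Since $k+\ell-r>r+p$, all resulting integrands lie in $C^r(\overline\Omega{}^3)$. As $\mu$ is finite, their integrals lie in $C^r(X)$. $\square$

**Proposition 4.** *For each $r$, we have $K-L_N\in C^r(X)$ for all sufficiently large $N$.*

*Proof.* Take integers $\ell>2r+p$ and $N>\ell+p$, and write $L=L_N$, $R=R_N$. For $F=K,L,R$ put $F_x(z)=\overline{F(x,z)}$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Omega,w)$ and $P$ the orthogonal projection onto $H$. Then (6) says that
$$K_x=P(L_x+R_x).$$

Since $\psi$ and the $a_k$ lie in $\mathcal S$, (P1) shows that the $\bar\partial$-closed form $\bar\partial L_x(z)$ is smooth in $(x,z)\in X$. Put $u_x=S(\bar\partial L_x)$. As $S$ is linear and continuous, $u_x(z)$ is smooth on $X$. Set
$$f_x=L_x-u_x,\qquad h_x=R_x+u_x.$$
For $x\in\Omega$, the function $f_x$ is holomorphic and smooth on $\overline\Omega$, so $f_x\in H$. The function $h_x(z)$ belongs to $C^\ell(X)$.

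We now have $K_x=f_x+Ph_x$. Use this twice, together with $Ph_x(y)=\langle h_x,K_y\rangle$:
$$K_x(y)=f_x(y)+\langle h_x,f_y\rangle+\langle h_x,Ph_y\rangle.\tag7$$

- The first term differs from $L_x(y)$ by a smooth function.
- The second term is in $C^r(X)$ by Lemma 3, since $\overline{f_y(z)}$ differs from $\sum_{k<N}(a_k\Phi_k)(y,z)$ by a smooth function.
- The third term is in $C^\ell(X)$, since $x\mapsto h_x$ is a $C^\ell$ map from $\overline\Omega$ to $L^2(\Omega,w)$ and $P$ is bounded.

Taking complex conjugates finishes the proof. $\square$

## 6. Proof of Theorem 1

It remains to sum the series. Given any $b_0,b_1,\ldots\in\mathcal S$, Borel's lemma gives a function in $C^\infty(\overline\Omega)$ that differs from $\sum_{k<N}b_k(x,x)\rho(x)^k$ by an element of $\rho^NC^\infty(\overline\Omega)$, for every $N$. Let $b\in\mathcal S$ extend it. By the uniqueness in (P2),
$$b-\sum_{k<N}b_k\psi^k\in\psi^N\mathcal S+\{\text{flat functions}\}\qquad\text{for every }N.$$
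We write $b\sim\sum b_k\psi^k$.

**Case $\alpha\notin\mathbb Z$.** Take $a\sim\sum\gamma_ka_k\psi^k$. By (P1), for each $r$ we have $a\psi^{-p}-L_N\in C^r(X)$ when $N$ is large. By Proposition 4, $b=K-a\psi^{-p}$ is smooth on $X$. Since $\bar\partial_xK=0$ and $\partial_yK=0$, (P1) shows that $\bar\partial_xb$ and $\partial_yb$ are flat. Thus $b\in\mathcal S$.

**Case $\alpha\in\mathbb Z$.** Take $b\sim\sum_{k\ge p}\gamma_ka_k\psi^{k-p}$. In the same way,
$$E=K-\sum_{k<p}\gamma_ka_k\psi^{k-p}-b\log\psi$$
belongs to $\mathcal S$. Put $a=\sum_{k<p}\gamma_ka_k\psi^k+E\psi^p\in\mathcal S$. Then $K=a\psi^{-p}+b\log\psi$.

In both cases, $a=\gamma_0a_0=\kappa\,J[\rho]\,e^{-g}$ on the boundary diagonal. This proves Theorem 1. $\blacksquare$

**Remark 1.** Condition (1) can be arranged whenever $-\rho$ is strictly plurisubharmonic on $\overline\Omega$, and such a $\rho$ always exists. Any other defining function is $e^h\rho$ with $h$ smooth. Extend $h$ to $\tilde h\in\mathcal S$, and use $e^{\tilde h}\psi$, with logarithm $\tilde h+\log\psi$, in place of $\psi$. Since $J[e^h\rho]=e^{(n+1)h}J[\rho]$ on $\partial\Omega$, the statement of Theorem 1 is unchanged.

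**Remark 2.** The recursion of Section 4 does not involve $\alpha$. So the same coefficients $a_k$ serve for every $\alpha>-1$, and only the functions $\phi_k$ change.

## 7. A supplement: Sobolev norms

Let $D_i=\sum_{|\nu|\le m}d_{i\nu}\partial^\nu$ be finitely many operators with coefficients in $C^\infty(\overline\Omega)$, with $D_0=1$. Assume that
$$\sigma=\sum_i\Big|\sum_{|\nu|=m}d_{i\nu}\,\rho_1^{\nu_1}\cdots\rho_n^{\nu_n}\Big|^2>0\quad\text{on }\partial\Omega.$$
Let $\mathcal H\subset H$ be the Hilbert space of holomorphic $f$ with $\|f\|^2=\sum_i\langle D_if,D_if\rangle<\infty$.

**Theorem 2.** *Put $\tau=p-2m$. There are $a,b\in\mathcal S$ such that the reproducing kernel of $\mathcal H$ is*
$$\mathcal K=\begin{cases}a\psi^{-\tau}+b,&\tau\notin\mathbb Z,\\ a\psi^{-\tau}+b\log\psi,&\tau\in\mathbb Z_{>0},\\ a\psi^{-\tau}\log\psi+b,&\tau\in\mathbb Z_{\le0}.\end{cases}$$
*On the boundary diagonal,*
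$$a=\frac{\Gamma(\tau)\,J[\rho]\,e^{-g}}{\pi^n\,\Gamma(\alpha+1)\,\sigma},$$
*where $\Gamma(-k)$ is to be read as $(-1)^{k+1}/k!$ for $k=0,1,2,\dots$*

Take $g=0$ and $\alpha=2m-2s$. Let the $D_i$ be the derivatives $\partial^\nu$ with $|\nu|\le m$, or the powers $(\sum_l\rho_{\bar l}\partial_l)^j$ with $j\le m$. This gives [E1, Theorem B] for the norms numbered (15) and (16) there. It does so for all $m>s-\frac12$, the range expected in [E1], where Theorem B is stated for $m>2s-1$.

*Proof.* Choose $\lambda\in C^\infty(\overline\Omega)$ equal to $(\sum|\rho_l|^2)^{-1}$ near $\partial\Omega$, and put
$$Z_j=\partial_{y_j}-\lambda\,\rho_j\sum_l\rho_l\,\partial_{\bar y_l}.$$
Then $Z_jf=\partial_jf$ for holomorphic $f$, and $Z_j\rho=0$ near $\partial\Omega$. So the formal transpose $Z_j'$ with respect to $\mu$ is $-Z_j$ plus a function in $C^\infty(\overline\Omega)$.

Let $Q=\sum_{i,\nu}(Z')^\nu\,d_{i\nu}\,e^g\,\overline{D_i}$, acting in $y$. Integration by parts on $\{\rho>\varepsilon\}$ produces no boundary terms for small $\varepsilon$. Letting $\varepsilon\to0$ gives
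$$\sum_i\langle D_if,D_i\overline U\rangle=\int f\,QU\,d\mu\qquad(f\in\mathcal H,\ U\in C^\infty(\overline\Omega)).\tag8$$

For $a\in\mathcal S$, the chain rule gives
$$Q(a\,\Phi_{k+2m})=\sum_{j=0}^{2m}e_j\,\Phi_{k+j},\qquad e_j\in\mathcal A.$$
On the diagonal near $\partial\Omega$ we have $\partial_{\bar y_j}\psi=\rho_{\bar j}$ and $-Z_j\psi=\rho_j$, so there $e_0=\sigma e^ga$.

Given $c\in\mathcal A$, we can therefore choose $a\in\mathcal S$ so that $c-e_0$ vanishes on the diagonal near $\partial\Omega$. Lemma 2 applies to $c-e_0$ after a cutoff in $y$, since $\Phi_k$ is smooth where $y\notin\partial\Omega$. Hence
$$c\,\Phi_k\equiv Q(a\,\Phi_{k+2m})+\sum_{j>k}c_j'\,\Phi_j,$$
where the sum is finite and $c_j'\in\mathcal A$.

Start from $J\Phi_0$ and remove the term of lowest index repeatedly. This produces $a_k\in\mathcal S$, with $a_0=J[\rho]e^{-g}/\sigma$ on the boundary diagonal. Put $L=\sum_{k<N}a_k\Phi_{k+2m}$. By Lemma 1 and (8), for $N>\ell+p$ there is $R\in C^\ell(X)$ with
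$$f(x)=\sum_i\langle D_if,D_iL_x\rangle+\langle f,R_x\rangle\qquad(f\in\mathcal H).$$

The map $\mathbf D=(D_i)$ embeds $\mathcal H$ isometrically in a direct sum of copies of $L^2(\Omega,w)$. Let $P$ now be the orthogonal projection onto its range. Write $L_x=f_x+u_x$ as in Proposition 4, and put $\mathbf h_x=\mathbf Du_x+(R_x,0,\dots,0)$. Then $\mathbf D\mathcal K_x=\mathbf Df_x+P\mathbf h_x$, and (7) becomes
$$\mathcal K_x(y)=f_x(y)+\langle\mathbf h_x,\mathbf Df_y\rangle+\langle\mathbf h_x,P\mathbf h_y\rangle.$$
Up to a smooth function, each $\overline{D_if_y(z)}$ is a finite sum of smooth multiples of the $\Phi_k(y,z)$, $k\ge0$. As before, it follows that $\mathcal K-L\in C^r(X)$ for large $N$.

Summing as in Section 6 gives the three stated forms, with $a=\gamma_{2m}a_0$ on the boundary diagonal. Integrating $\kappa t^{-p}$ a total of $2m$ times gives $\gamma_{2m}=\Gamma(\tau)/(\pi^n\Gamma(\alpha+1))$, with the stated convention. $\blacksquare$
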